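\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\g}{\mathfrak g}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tGL}{\mathsf{GL}}
\newcommand{\tO}{\mathsf{O}}
\newcommand{\tSp}{\mathsf{Sp}}

\begin{document}

\title[Determinantal rings and a duality of states]
{Determinantal rings, Gaudin algebras and a boson--fermion duality of states}
\author{Claude}
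\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Enright and Willenbring, the numerator of the Hilbert series of a determinantal ring is the graded dimension of a finite dimensional irreducible representation. We lift this identity to an isomorphism. For generic complex matrices the isomorphism is canonical, and comes from identifying finite quotients of the ring with Gaudin algebras. For generic, symmetric and alternating matrices in any characteristic, we realize the secondary invariants as products of minors or Pfaffians of a smaller matrix. This answers a question of de Mello Koch, Joung and Yoon.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}

A basic task of invariant theory is to write every invariant in a unique way. The model case is the ring $R$ of invariants of $GL_k(\C)$ acting on $p=a+k$ vectors and $q=b+k$ covectors, where $a,b\ge1$. Its description has two stages.
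\begin{enumerate}
\item By the fundamental theorems \cite{We}, $R$ is the coordinate ring of the variety of $p\times q$ matrices of rank at most $k$.

\item The ring $R$ is Cohen--Macaulay \cite{HE}. It is therefore a free module over a polynomial ring in $N=pq-ab$ linear forms, the \emph{primary invariants}. The members of a homogeneous basis are called \emph{secondary invariants}.
\end{enumerate}
The Hilbert series of $R$ is thus $h(\tau)/(1-\tau)^N$, where $h(\tau)$ counts the secondary invariants by degree. The groups $O_k$ and $Sp_{2k}$ lead in the same way to symmetric and alternating matrices of bounded rank.

\subsection{}\label{intro:history}

Enright and Willenbring \cite{EW} discovered that $h(\tau)$ is the graded dimension of a finite dimensional irreducible module $V$ over another Lie algebra $\g$ (see also \cite{EH}). For $GL_k$ one has $\g=\gl_{a+b}$, and $V$ has highest weight $k\omega_a$. For $O_k$ and $Sp_{2k}$, the algebra $\g$ is orthogonal and symplectic, respectively. In each case $V$ is, by skew Howe duality \cite{Ho}, the space of invariants of the same group in an exterior algebra.

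Two difficulties stand in the way of turning this identity into a map.
\begin{enumerate}
\item The Lie algebra $\g$ is not a symmetry of the original problem, and a choice of primary invariants breaks the symmetry $GL_p\times GL_q$ which is present.

\item The proof in \cite{EW} matches the terms of two resolutions through the equivalence of Enright and Shelton \cite{ES}, and then compares their dimensions by a calculation. It gives no linear map between them.
\end{enumerate}
The dimension identities involved were studied further by Erickson and Hunziker \cite{ErH1}, and $h(\tau)$ has interpretations by lattice paths and plane partitions (cf.~\cite{CH,ErH2}). Very recently, de Mello Koch, Joung and Yoon \cite{dMJY} interpreted the case $a=b=r$ as a duality between the color singlets of bosonic and of fermionic quarks. They pointed out that this duality only compares numbers of states. They asked for a construction of the secondary invariants which makes the $U(2r)$ symmetry manifest, and so yields a duality between the states themselves.

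\subsection{}

We give two such constructions. The first concerns $GL_k$ over $\C$. It involves no choices, and it transports the multiplication of secondary invariants to $V$. The second covers $GL_k$, $O_k$ and $Sp_{2k}$ at once, is valid for the determinantal rings over any infinite field, and exhibits the secondary invariants as polynomials on which $\g$ visibly acts.

\subsection{}

For the first construction, write a $p\times q$ matrix as a polynomial $X(z,w)$. The derivatives of order less than $k$ along the diagonal $z=w$ supply the primary invariants. Given a monic polynomial $f$ of degree $a+b$, let $R_f$ be the quotient of $R$ by the conditions
\[
\partial_z^{\,r}X(z,w)\big|_{z=w}=\delta_{r,k-1}\,f(w),\qquad 0\le r<k.
\]
These are the initial conditions for the Cauchy function of a differential operator of order $k$, multiplied by $f$. On the other side, $\gl_k[t]$ acts on the exterior algebra of $\C^k\otimes\C[t]/(f)$. Its Gaudin subalgebra, which is generated by the coefficients of a differential operator of order $k$, preserves $V$.

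We prove that the Cauchy function of this operator identifies $R_f$ with the image of the Gaudin algebra in $\End V$, and that acting on the highest weight vector is a filtered isomorphism $R_f\to V$ (Theorem~\ref{thm:gaudin}). Taking $f=t^{a+b}$ and passing to associated graded spaces, we obtain a canonical isomorphism
\[
R/(\text{primary invariants})\ \xrightarrow{\ \sim\ }\ V .
\]
The main outside input is the description of Gaudin algebras by Mukhin, Tarasov and Varchenko \cite{MTV2}.

\subsection{}

For the second construction, split a general basis of the linear forms in $R$ into $N$ forms $\theta_1,\dots,\theta_N$ and the entries of an $a\times b$ matrix $Y$. Let $H$ be the span of the products of at most $k$ minors of $Y$. The group $GL_{a+b}$ acts on $H$ by fractional linear substitutions in $Y$. We prove that multiplication is an isomorphism
\[
\C[\theta_1,\dots,\theta_N]\otimes H\ \xrightarrow{\ \sim\ }\ R
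\]
(Theorem~\ref{thm:minors}). The same holds for symmetric $X$ with $Y$ alternating, and for alternating $X$ with $Y$ symmetric. The proof degenerates $R$ and $H$ to monomial objects attached to one poset. These are compared by an interpolation determinant, whose leading term is given by Stanley's transfer map \cite{St}. The identity of Enright and Willenbring for these rings is a consequence and is not assumed.

\subsection{}

We do not claim that the two constructions agree for $GL_k$, and we have no choice-free version for $O_k$ and $Sp_{2k}$. The theorem of \cite{EW} also applies, with a rational correction factor, to other unitary highest weight modules. Those are not treated here.

\subsection{}

Section~\ref{sec:rings} introduces the three families of rings and their posets, and Section~\ref{sec:minors} contains the construction by minors. Section~\ref{sec:gaudin} sets up the Wronskian parameters and the Gaudin algebra. The canonical isomorphism is established in Section~\ref{sec:duality}.

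In Sections \ref{sec:rings} and \ref{sec:minors} the ground field $K$ is any infinite field, and afterwards it is $\C$. We write $\Z_+$ for the set of non-negative integers.

\section{Determinantal rings and their posets}\label{sec:rings}

In this section, we attach to each determinantal ring $R$ a space of polynomials $H$ and a poset $P$, and we describe monomial degenerations of $R$ and $H$ in terms of $P$.

\subsection{The three families}\label{sec:families}

Fix positive integers $k,a,b,m$. Let $X=(x_{ij})$ and $Y=(y_{ij})$ be matrices of indeterminates, and let $I$ be an ideal of $S=K[X]$, as in one of the following rows.
\begin{center}\small
\begin{tabular}{|c|l|l|l|}
\hline
Type & $X$ & Generators of $I$ & $Y$\\
\hline\hline
$\tGL$ & generic, $(a+k)\times(b+k)$ & $(k+1)$-minors & generic, $a\times b$\\
$\tO$ & symmetric, size $m+k$ & $(k+1)$-minors & alternating, size $m+1$\\
$\tSp$ & alternating, size $m+2k+1$ & $(2k+2)$-Pfaffians & symmetric, size $m$\\
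\hline
\end{tabular}
\end{center}
Put $R=S/I$. For $K=\C$ these are the rings of vector invariants of $GL_k$, $O_k$ and $Sp_{2k}$, in all cases where that ring is not a polynomial ring on the entries of $X$.

By a \emph{basic function} we mean a minor of $Y$ in types $\tGL$ and $\tSp$, and the Pfaffian of a principal submatrix of $Y$ in type $\tO$. All sizes are allowed, so that $1$ is a basic function. Define the graded space
\[
H=\text{span of the products of $k$ basic functions}\ \subset\ K[Y].
\]

The basic functions are the homogeneous coordinates on the big cell of a Grassmannian, a spinor variety or a Lagrangian Grassmannian. For $K=\C$, the Borel--Weil theorem therefore identifies $H$ with the space of sections of $\OO(k)$. This is an irreducible module over $\g=\gl_{a+b}$, $\mathfrak{so}_{2m+2}$ or $\mathfrak{sp}_{2m}$, in types $\tGL$, $\tO$ and $\tSp$ respectively. In type $\tGL$, for instance, the action is
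\begin{equation}\label{eq:action}
\Big(\begin{pmatrix}A&B\\ C&D\end{pmatrix}F\Big)(Y)
=\det(A+YC)^k\,F\big((A+YC)^{-1}(B+YD)\big).
\end{equation}

\subsection{The poset $P$}\label{sec:poset}

We define a poset $P$ as follows, together with variables $y_\pi$ and $x_{\pi,s}$ for $\pi=(i,j)\in P$ and $0\le s\le k$.
\begin{center}\small
\begin{tabular}{|c|l|l|l|l|}
\hline
Type & Elements of $P$ & $(i,j)\le(i',j')$ & $y_\pi$ & $x_{\pi,s}$\\
\hline\hline
$\tGL$ & $1\le i\le a,\ 1\le j\le b$ & $i\le i',\ j\le j'$ & $y_{ij}$ & $x_{i+s,\,j+s}$\\
$\tO$ & $1\le i\le j\le m$ & $i\le i',\ j\le j'$ & $y_{i,j+1}$ & $x_{i+s,\,j+s}$\\
$\tSp$ & $1\le i\le j\le m$ & $i\ge i',\ j\le j'$ & $y_{ij}$ & $x_{k+i-s,\,k+1+j+s}$\\
\hline
\end{tabular}
\end{center}
The $y_\pi$ are exactly the variables of $K[Y]$. We put $N=\dim S_1-|P|$.

A \emph{string} is the set of all elements of $P$ with a given value of $j-i$ in types $\tGL$ and $\tO$, or of $i+j$ in type $\tSp$. A string is a chain $C=\{c_1<\dots<c_r\}$. The variable $x_{c_i,s}$ depends only on $C$ and $i+s$, and we denote it also by $x_{C,i+s}$. The variables $x_{C,\alpha}$, for all $C$ and $1\le\alpha\le |C|+k$, are distinct. The remaining variables of $S$ will be called \emph{free}.

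Let $\Omega$ be the set of order preserving maps $P\to\{0,\dots,k\}$. Let $\Gamma$ be the set of maps $\mu:P\to\Z_+$ whose sum over every chain is at most $k$. For $\varphi\in\Omega$ put
\[
\varphi^-(\pi)=\max\big(\{0\}\cup\{\varphi(\pi')\mid\pi'<\pi\}\big),
\qquad \mu_\varphi=\varphi-\varphi^- .
\]
Then $\varphi\mapsto\mu_\varphi$ is Stanley's transfer map, a bijection $\Omega\to\Gamma$ \cite{St}. Indeed, $\varphi(\pi)$ is recovered as the largest sum of $\mu_\varphi$ over a chain with top element $\pi$. We write $|\mu|=\sum_\pi\mu(\pi)$ and $y^\mu=\prod_\pi y_\pi^{\mu(\pi)}$, and set
\[
h(\tau)=\sum_{\mu\in\Gamma}\tau^{|\mu|}.
\]

\subsection{The initial ideal}

Let $J\subset S$ be the ideal generated by the squarefree monomials
\begin{equation}\label{eq:J}
x_{\pi_0,0}\,x_{\pi_1,1}\cdots x_{\pi_k,k},\qquad \pi_0\le\pi_1\le\dots\le\pi_k .
\end{equation}
In type $\tGL$ these are the products $x_{i_0j_0}\cdots x_{i_kj_k}$ with $i_0<\dots<i_k$ and $j_0<\dots<j_k$. In type $\tO$ they are the products of this form with $i_s\le j_s$ for all $s$. In type $\tSp$ they are the products with $i_k<\dots<i_0<j_0<\dots<j_k$. The uniform description \eqref{eq:J} is that of a quotient of a letterplace ideal in the sense of \cite{FGH}. The following is proved in \cite{Stu}, \cite{Co} and \cite{HT} for the three types, respectively.

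\begin{prop}\label{prop:GB}
The ideal $J$ is the initial ideal of $I$ for a suitable term order.
\end{prop}

For $\varphi\in\Omega$, let $\mathfrak p_\varphi\subset S$ be the ideal generated by the $x_{\pi,\varphi(\pi)}$, $\pi\in P$. The next lemma belongs to the standard theory of these monomial ideals (cf.~\cite{CH,FGH}). We include the short proof.

\begin{lem}\label{lem:J}
\begin{itemize}
\item[(i)] $J\subset\mathfrak p_\varphi$ for every $\varphi\in\Omega$.
\item[(ii)] The Hilbert series of $S/J$ is at most $h(\tau)/(1-\tau)^N$, coefficient by coefficient.
\end{itemize}
\end{lem}

\begin{proof}
If $\pi_0\le\dots\le\pi_k$, then $s\mapsto\varphi(\pi_s)$ is an order preserving map of $\{0,\dots,k\}$ to itself. It has a fixed point, and (i) follows.

Let $u$ be a monomial outside $J$. Working upwards in $P$, define $\varphi(\pi)$ to be the least $s$ with $\varphi^-(\pi)\le s\le k$ and $x_{\pi,s}\nmid u$. By induction, there are elements $\pi_0\le\dots\le\pi_{\varphi(\pi)-1}\le\pi$ with $x_{\pi_s,s}\mid u$ for all $s<\varphi(\pi)$. If the required $s$ failed to exist at some step, we would obtain in the same way a monomial \eqref{eq:J} dividing $u$. So $\varphi$ is defined, and it lies in $\Omega$.

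Along a string we have $\varphi^-(c_{i+1})\ge\varphi(c_i)$, so the intervals $[i+\varphi^-(c_i),\,i+\varphi(c_i)]$ are pairwise disjoint. Hence the variables $x_{\pi,s}$ with $\varphi^-(\pi)\le s\le\varphi(\pi)$ are distinct. The $|\mu_\varphi|$ of them with $s<\varphi(\pi)$ divide $u$, and the $|P|$ of them with $s=\varphi(\pi)$ do not. The monomials which lead to a given $\varphi$ therefore contribute at most $\tau^{|\mu_\varphi|}/(1-\tau)^N$.
\end{proof}

\subsection{A basis of $H$}

Give $y_{ij}$ the \emph{weight} $-ij$ in types $\tGL$ and $\tO$, and the weight $ij$ in type $\tSp$. Bases of representations indexed by $\Gamma$ are familiar from \cite{FFL,ABS}. We need the following version.

\begin{lem}\label{lem:H}
The space $H$ has a basis $\{F_\mu\mid\mu\in\Gamma\}$ of homogeneous polynomials such that $F_\mu=y^\mu+(\text{terms of smaller weight})$.
\end{lem}

\begin{proof}
Let $A\subset P$ be an antichain. Then $\prod_{\pi\in A}y_\pi$ is the antidiagonal term of a minor in type $\tGL$, and the diagonal term of a minor in type $\tSp$. In type $\tO$ it is the term of a Pfaffian given by the fully nested matching. All other terms of this basic function have smaller weight. For minors this is the rearrangement inequality. For Pfaffians it holds because $ij'+ji'<ii'+jj'<ij+i'j'$ whenever $i<j<i'<j'$.

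Now $\mu_\varphi$ is the sum of the indicator functions of the $k$ antichains
\[
\{\pi\mid\varphi^-(\pi)<s\le\varphi(\pi)\},\qquad 1\le s\le k .
\]
The product of the corresponding basic functions, with a suitable sign, gives $F_{\mu_\varphi}$. These polynomials are linearly independent.

It remains to show that $\dim H\le|\Gamma|$. Since $H$ is spanned by a fixed set of polynomials with integer coefficients, we may assume $K=\mathbb Q$. Let $Z$ be the matrix of the same shape as $Y$ with entries $u_iv_j$, $u_iv_j-u_jv_i$ or $u_iu_j$ in types $\tGL$, $\tO$ or $\tSp$, where the $u_i,v_j$ are indeterminates. A basic function of $Y+sZ$ has degree at most $1$ in $s$. So every $F\in H$ satisfies
\begin{equation}\label{eq:taylor}
\sum_{|\gamma|=k+1}\frac{\partial^\gamma F}{\gamma!}\,Z^\gamma=0,
\end{equation}
where $\gamma$ runs over maps $P\to\Z_+$ and $Z^\gamma$ is the value of $y^\gamma$ at $Z$.

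Call $\gamma$ \emph{standard} if it is supported on a chain. The $Z^\gamma$ with $\gamma$ standard are linearly independent, because their leading monomials are distinct in the lexicographic order with $u_1>u_2>\dots>v_1>v_2>\cdots$. If $\pi$ and $\pi'$ are incomparable, the basic function with top term $y_\pi y_{\pi'}$ vanishes at $Z$. Hence a non-standard $Z^\gamma$ is a linear combination of standard ones of strictly smaller weight.

Let $y^\mu$ be a monomial of largest weight in a nonzero $F\in H$, and suppose that $\mu\notin\Gamma$. Then $\mu=\gamma_0+\mu'$, where $\mu'\ge0$ and $\gamma_0$ is standard with $|\gamma_0|=k+1$. The coefficient of $y^{\mu'}$ in \eqref{eq:taylor} is a linear relation among the $Z^\gamma$. It involves $Z^{\gamma_0}$, and no $\gamma$ of larger weight. Rewriting it in terms of standard elements leaves the coefficient of $Z^{\gamma_0}$ unchanged, which is a contradiction. Thus every nonzero $F\in H$ contains a monomial $y^\mu$ with $\mu\in\Gamma$, and $\dim H\le|\Gamma|$.
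\end{proof}

\section{Secondary invariants as products of minors}\label{sec:minors}

In this section, we first solve the problem for the monomial ring $S/J$, and then deform the solution to $R$ (Theorem~\ref{thm:minors}).

\subsection{An interpolation determinant}

\begin{prop}\label{prop:interp}
There is a basis $\{\eta_\pi\mid\pi\in P\}\cup\{\theta_1,\dots,\theta_N\}$ of $S_1$ such that the monomials $\eta^\mu$, $\mu\in\Gamma$, form a basis of $S/J$ over $K[\theta]=K[\theta_1,\dots,\theta_N]$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:J}(ii), it is enough to make the $\eta^\mu$ linearly independent over $K[\theta]$.

For each string $C=\{c_1<\dots<c_r\}$ take distinct nonzero elements $z_{C,1},\dots,z_{C,r+k}$ of $K$. Define linear forms $\xi_{C,i}$ by the Vandermonde system
\[
x_{C,\alpha}=\sum_{i=1}^{r+k}z_{C,i}^{\,\alpha}\,\xi_{C,i},\qquad 1\le\alpha\le r+k .
\]
Put $\eta_{c_i}=\xi_{C,i}$ for $i\le r$. Let the $\theta$'s be the remaining $\xi_{C,i}$ together with the free variables.

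Given $\varphi\in\Omega$ and $C$, put $\alpha_j=j+\varphi(c_j)$, so that $\alpha_1<\dots<\alpha_r$. Consider the matrix $(z_{C,i}^{\,\alpha_j})$ with rows $1\le j\le r$ and columns $1\le i\le r+1$. Let $D_{C,i}(\varphi)$ be the minor obtained by omitting column $i$. If all $D_{C,r+1}(\varphi)$ are nonzero, then $K[\theta]\to S/\mathfrak p_\varphi$ is an isomorphism, and we write $\eta_\pi(\varphi)\in K[\theta]$ for the class of $\eta_\pi$. By Lemma~\ref{lem:J}(i), it suffices to arrange that in addition
\begin{equation}\label{eq:det}
\det\big(\eta(\varphi')^{\mu_\varphi}\big)_{\varphi,\varphi'\in\Omega}\ne0 .
\end{equation}

Specialize each $\xi_{C,r+1}$ to $1$ and the other $\theta$'s to $0$. By Cramer's rule, $\eta_{c_i}(\varphi)$ becomes $\pm D_{C,i}(\varphi)/D_{C,r+1}(\varphi)$. As $K$ is infinite, we need only show that the $D_{C,r+1}(\varphi)$ and the specialized determinant are nonzero rational functions of the $z_{C,i}$.

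Let $T$ be an indeterminate, and let $M_\pi$, $\pi\in P$, be positive integers. For each string substitute
\[
z_{C,i}=T^{e_i},\qquad e_i=M_{c_1}+\dots+M_{c_{i-1}},\qquad 1\le i\le r+1 .
\]
By the rearrangement inequality, $D_{C,i}(\varphi)$ has a single term of top degree in $T$, and this degree is $\sum_{j<i}e_j\alpha_j+\sum_{j\ge i}e_{j+1}\alpha_j$. Hence $D_{C,i}(\varphi)\ne0$, and
\[
\deg_T\eta_{c_i}(\varphi)=\sum_{j\ge i}M_{c_j}\big(j+\varphi(c_j)\big).
\]
The term of \eqref{eq:det} indexed by a permutation $\sigma$ of $\Omega$ is $\pm\prod_\varphi\eta(\sigma\varphi)^{\mu_\varphi}$. Up to a constant independent of $\sigma$, its degree is $\sum_\pi M_\pi w_\pi(\sigma)$, where
\[
w_\pi(\sigma)=\sum_{\varphi\in\Omega}(\sigma\varphi)(\pi)\,\nu_\varphi(\pi),
\qquad \nu_\varphi(c_j)=\sum_{i\le j}\mu_\varphi(c_i).
\]
List $P$ as $\pi_1,\pi_2,\dots$ so that smaller elements come first, and take $M_{\pi_1}\gg M_{\pi_2}\gg\cdots$. The degrees of the terms are then ordered as the sequences $(w_{\pi_1}(\sigma),w_{\pi_2}(\sigma),\dots)$ are ordered lexicographically.

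Let $\sigma\ne1$, and let $\pi$ be the first element of the list such that $(\sigma\varphi)(\pi)\ne\varphi(\pi)$ for some $\varphi$. Then $w_{\pi'}(\sigma)=w_{\pi'}(1)$ for all earlier $\pi'$. Moreover $\nu_\varphi(\pi)=\varphi(\pi)+g(\varphi)$, where $g(\varphi)$ depends only on the values of $\varphi$ at elements below $\pi$. Thus $g(\sigma\varphi)=g(\varphi)$, and $g$ contributes equally to $w_\pi(\sigma)$ and $w_\pi(1)$. It follows that
\[
w_\pi(1)-w_\pi(\sigma)=\frac12\sum_{\varphi\in\Omega}\big(\varphi(\pi)-(\sigma\varphi)(\pi)\big)^2>0 .
\]
So the term with $\sigma=1$ is the only one of top degree, and \eqref{eq:det} holds.
\end{proof}

\subsection{The decomposition of $R$}

We now regard $\theta_1,\dots,\theta_N$ as indeterminates and put $S'=K[\theta]\otimes K[Y]$. A linear isomorphism $g:S'_1\to S_1$ is a choice of $N$ linear forms and of a matrix of linear forms shaped like $Y$, which together give a basis of $S_1$. It extends to an isomorphism $S'\to S$, and so gives a map
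\[
\rho_g:K[\theta]\otimes H\longrightarrow R .
\]

\begin{thm}\label{thm:minors}
In each of the types $\tGL$, $\tO$ and $\tSp$, and over any infinite field, the map $\rho_g$ is an isomorphism for all $g$ in a nonempty Zariski open set.
\end{thm}

\begin{proof}
By Propositions \ref{prop:GB} and \ref{prop:interp} and Lemma~\ref{lem:H}, the source and the target of $\rho_g$ both have Hilbert series $h(\tau)/(1-\tau)^N$. Let $e=\deg h$, and suppose that $\rho_g$ is surjective in degrees $\le e+1$. Then $R/(g\theta)$ vanishes in degree $e+1$, and hence in all higher degrees. So $H$ spans $R/(g\theta)$. By the graded Nakayama lemma $\rho_g$ is surjective, and therefore bijective. Bijectivity is thus an open condition on $g$, and we must show that it can be met.

Let $g_0$ be given by Proposition~\ref{prop:interp}, with $g_0(y_\pi)=\eta_\pi$. Let $H^\circ$ be the span of the $y^\mu$, $\mu\in\Gamma$. Then
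\begin{equation}\label{eq:complement}
g_0\big((K[\theta]\otimes H^\circ)_d\big)\oplus J_d=S_d\qquad\text{for all }d .
\end{equation}
Let $\omega(s)$ be the automorphism of $S'$ which fixes the $\theta_i$ and multiplies a variable $y_{ij}$ of weight $w$ by $s^w$. By Lemma~\ref{lem:H}, the subspace $\omega(s)(K[\theta]\otimes H)_d$ tends to $(K[\theta]\otimes H^\circ)_d$ in the Grassmannian as $s\to\infty$. By Proposition~\ref{prop:GB} and \cite[Section 15.8]{Ei}, there is similarly a one-parameter group $\lambda(s)$ of diagonal automorphisms of $S$ such that $\lambda(s)I_d$ tends to $J_d$. By \eqref{eq:complement}, all but finitely many $s\in K^\times$ satisfy
\[
g_0\,\omega(s)(K[\theta]\otimes H)_d\oplus\lambda(s)I_d=S_d\qquad\text{for all }d\le e+1 .
\]
For such $s$, the map $g=\lambda(s)^{-1}g_0\,\omega(s)$ has the required property.
\end{proof}

\begin{cor}\label{cor:minors}
Let $K=\C$, and let $g$ be as in Theorem~\ref{thm:minors}.
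\begin{itemize}
\item[(i)] The $g(\theta_i)$ are primary invariants, and the $g(F_\mu)$, $\mu\in\Gamma$, are secondary invariants. The latter span a copy of the irreducible $\g$-module $H$.
\item[(ii)] For every $c\in\C^N$, the map $H\to R/(g(\theta_i)-c_i)$ is bijective.
\item[(iii)] {\rm(\cite{EW})} The Hilbert series of $R$ is $\sum_j\dim H_j\,\tau^j/(1-\tau)^N$.
\end{itemize}
\end{cor}

\begin{example}
Consider $4\times4$ matrices of rank at most $2$, so that $a=b=k=2$ and $N=12$. The secondary invariants are $1$, the four $y_{ij}$, their ten quadratic monomials, the four products $y_{ij}\det Y$, and $(\det Y)^2$. They span the $20$-dimensional $\gl_4$-module with the action \eqref{eq:action}.
\end{example}

\section{Wronskian parameters and the Gaudin algebra}\label{sec:gaudin}

From now on we work in type $\tGL$ over $\C$, and put
\[
p=a+k,\qquad q=b+k,\qquad n=a+b,\qquad d=ka .
\]
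In this section, we introduce the two algebras to be compared, and show that the Gaudin algebra generates $V$ from its highest weight vector.

\subsection{The algebras $R_f$}

We number the rows and columns of $X$ from $0$, and write
\[
X(z,w)=\sum_{i<p,\ j<q}x_{ij}z^iw^j,\qquad
\Theta_r(w)=\partial_z^{\,r}X(z,w)\big|_{z=w},\quad 0\le r<k .
\]
Let $L\subset R_1$ be the span of the coefficients of $\Theta_0,\dots,\Theta_{k-1}$. Each of these coefficients is supported on one antidiagonal of $X$. Linear conditions of this kind go back to Roth \cite{Ro}.

\begin{lem}\label{lem:hsop}
The only matrix of rank at most $k$ on which $L$ vanishes is zero. The ring $R$ is a finite free module over the symmetric algebra $\C[L]$.
\end{lem}

\begin{proof}
Let $X$ have rank $r$ with $1\le r\le k$. Write $X(z,w)=\sum_{i=1}^r\phi_i(z)\psi_i(w)$ with the $\phi_i$ linearly independent. Their Wronskian is nonzero, so $\Theta_0=\dots=\Theta_{r-1}=0$ would force all $\psi_i$ to vanish. This proves the first claim.

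Among all matrices, $L$ vanishes exactly on the multiples of $(z-w)^k$, which form a space of dimension $ab$. So $\dim L=pq-ab=\dim R$. A basis of $L$ is thus a system of parameters of the Cohen--Macaulay ring $R$.
\end{proof}

For a monic polynomial $f$ of degree $n$, define
\[
\overline R=R/(L),\qquad R_f=R/(\Theta_0,\dots,\Theta_{k-2},\,\Theta_{k-1}-f),
\]
where each polynomial in $w$ stands for the set of its coefficients. The linear equations defining $R_f$ are consistent. Indeed, they are solved by $(z-w)^{k-1}X'(z,w)/(k-1)!$, for any $X'$ of bidegree at most $(a,b)$ with $X'(w,w)=f(w)$. So they define a maximal ideal of $\C[L]$.

Let $F_jR_f$ be the image of $R_0\oplus\dots\oplus R_j$. Since $R$ has a homogeneous basis over $\C[L]$, the natural map
\begin{equation}\label{eq:gr}
\overline R\longrightarrow\operatorname{gr}R_f
\end{equation}
is an isomorphism.

\subsection{The fermionic singlets}

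Let $E$ be the space of polynomials in $t$ of degree less than $n$. Write $E=E_0\oplus E_1$, where $E_0$ is spanned by $1,\dots,t^{a-1}$ and $E_1$ by $t^a,\dots,t^{n-1}$. By skew Howe duality \cite{Ho},
\[
V=\Lambda^d(\C^k\otimes E)^{SL_k}
\]
is the irreducible $GL(E)$-module of highest weight $k\omega_a$. Its highest weight vector $v_0$ is the wedge product of the standard basis of $\C^k\otimes E_0$.

We grade $V=\bigoplus_jV_j$ by the number of factors taken from $\C^k\otimes E_1$. Identify $Y$ with an element of $\Hom(E_0,E_1)\subset\gl(E)$. Sending $\ell\in V^*$ to the function $\ell(\exp(Y)v_0)$ is the Borel--Weil isomorphism $V^*\to H$, and it respects the gradings. By Corollary~\ref{cor:minors}(iii) and \eqref{eq:gr}, we have
\begin{equation}\label{eq:dims}
\dim F_jR_f=\dim(V_0\oplus\dots\oplus V_j)\qquad\text{for all }j .
\end{equation}

\subsection{The Gaudin algebra}

For the matrix units $e_{ij}\in\gl_k$, put $e_{ij}(z)=\sum_{s\ge0}(e_{ij}\otimes t^s)z^{-s-1}$. Form the row determinant
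\[
\D=\operatorname{rdet}\big(\delta_{ij}\partial_z-e_{ji}(z)\big)_{1\le i,j\le k}
=\partial_z^k+\sum_{i=1}^k\sum_{s\ge i}B_{is}\,z^{-s}\,\partial_z^{k-i}.
\]
The \emph{Gaudin algebra}, or Bethe algebra, is the subalgebra $\B\subset U(\gl_k[t])$ generated by the $B_{is}$. It is graded by the degree in $t$.

Let $\OO$ be the polynomial ring in the $ka$ coefficients $\phi_{ij}$ of
\[
\phi_i(z)=z^{a+i-1}+\sum_{0\le j<a}\phi_{ij}z^j,\qquad 1\le i\le k,
\]
graded by $\deg\phi_{ij}=a+i-1-j>0$. Put $U=((\C^k)^{\otimes d})^{SL_k}$. Let $M^+$ and $M^-$ be the spaces of symmetric and of antisymmetric tensors in
\[
\big((\C^k[t])^{\otimes d}\big)^{SL_k}=U\otimes\C[t_1,\dots,t_d].
\]

We will use the following known results. For (i) see \cite{Ta} and \cite[Sections 8 and 9]{MTV1}. Parts (ii) and (iii) are the case of the partition $(a^k)$ in \cite[Sections 5 and 6]{MTV2}.

\begin{thm}\label{thm:MTV}
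\begin{itemize}
\item[(i)] The algebra $\B$ is commutative and commutes with $\gl_k$. Each $B_{is}$ is fixed by the anti-automorphism $e_{ij}\otimes t^s\mapsto e_{ji}\otimes t^s$.

\item[(ii)] There is a surjective graded homomorphism $\B\to\OO$ which takes $\D$ to the monic operator of order $k$ annihilating $\phi_1,\dots,\phi_k$. The algebra $\B$ acts on $M^+$ through $\OO$, and $M^+$ is a free $\OO$-module of rank one.

\item[(iii)] Consider a tensor product of evaluation modules at distinct points of $\C$, whose highest weights are partitions of total size $d$. Let $v$ be an $SL_k$-invariant eigenvector of $\B$ in it. The eigenvalue of $\D$ on $v$ annihilates a $k$-dimensional space of polynomials. At the evaluation point of a factor of highest weight $\nu$, the orders of vanishing in this space are $\nu_k,\nu_{k-1}+1,\dots,\nu_1+k-1$. At all other points of $\C$ they are $0,1,\dots,k-1$.
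\end{itemize}
\end{thm}

\subsection{Cyclicity}

Every $\chi\in\gl(E)$ makes $\C^k\otimes E$ a $\gl_k[t]$-module, with $t$ acting as $\chi$. By Theorem~\ref{thm:MTV}(i), we obtain a homomorphism
\[
\varrho_\chi:\B\longrightarrow\End V .
\]
For $f$ monic of degree $n$, identify $E$ with $\C[t]/(f)$, and let $\chi_f$ be multiplication by $t$. Let $\B_f$ be the image of $\varrho_{\chi_f}$. The pairing between symmetric and antisymmetric tensors used in the next proof appears in \cite{RSTV}.

\begin{lem}\label{lem:cyclic}
The homomorphism $\varrho_{\chi_f}$ factors through $\OO$. The map $\B_f\to V$, $\beta\mapsto\beta v_0$, is bijective.
\end{lem}

\begin{proof}
Let $A$ be the ring of symmetric polynomials in $t_1,\dots,t_d$, and let $\Delta$ be the Vandermonde determinant. Recall that $\C[t_1,\dots,t_d]$ is a Frobenius algebra over $A$, with trace $g\mapsto\Delta^{-1}\sum_{\sigma\in S_d}\operatorname{sgn}(\sigma)\,\sigma g$. The standard bilinear form on $(\C^k)^{\otimes d}$ is non-degenerate on $U$, because $U$ is defined over $\mathbb R$. Together these give a perfect $A$-bilinear form on $U\otimes\C[t_1,\dots,t_d]$, which transforms by the sign character under $S_d$. It restricts to a perfect pairing $M^+\times M^-\to A$.

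By Theorem~\ref{thm:MTV}(i), the elements of $\B$ are self-adjoint for this pairing. Since $-B_{1,s+1}$ acts as $\sum_it_i^s$, the ring $A$ acts on $M^+$ through a homomorphism $A\to\OO$. By Theorem~\ref{thm:MTV}(ii), $\OO$ is finite and free over $A$, and
\[
M^-\cong\Hom_A(\OO,A)
\]
as $\B$-modules. Up to a shift of grading, the right side is the canonical module of the polynomial ring $\OO$ \cite[Sections 3.3 and 3.6]{BH}, so it is free of rank one. Hence $\B$ acts on $M^-$ through $\OO$, and $M^-$ is generated by its component of lowest degree in $t$.

We have $M^-=\Lambda^d(\C^k[t])^{SL_k}$, and its component of lowest degree is $\C v_0$. Reduction modulo $f$ is a surjective $\B$-homomorphism $M^-\to V$. This proves the first claim, and shows that $V=\B_fv_0$. As $\B_f$ is commutative, an element which kills $v_0$ kills $V$.
\end{proof}

\section{The duality of states}\label{sec:duality}

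In this section, we construct commuting operators on $V$ which satisfy the determinantal relations, and deduce the canonical isomorphism (Theorem~\ref{thm:gaudin} and Corollary~\ref{cor:duality}).

\subsection{The Cauchy function}

The Wronskian of any subfamily of $\phi_1,\dots,\phi_k$ has a nonzero integer as its leading coefficient. We may therefore define
\[
\psi_i(w)=(-1)^{k-i}\,
\frac{\Wr(\phi_1,\dots,\phi_{i-1},\phi_{i+1},\dots,\phi_k)(w)}{\Wr(\phi_1,\dots,\phi_k)(w)}
\ \in\ \OO((w^{-1})).
\]
A count of degrees and Cramer's rule give
\begin{gather}
\psi_i(w)=\gamma_i\,w^{k-a-i}+(\text{lower powers of }w),\qquad \gamma_i\in\mathbb Q^\times,\label{eq:psi}\\
\sum_i\phi_i^{(r)}(w)\,\psi_i(w)=\delta_{r,k-1},\qquad 0\le r<k .\label{eq:cauchy}
\end{gather}
The Cauchy function is
\[
\kappa(z,w)=\sum_i\phi_i(z)\psi_i(w)=\sum_{0\le i<p}\ \sum_{l<k-a}\kappa_{il}\,z^iw^l .
\]
At a point of $\operatorname{Spec}\OO$ it depends only on the span of the $\phi_i$, since the $\psi_i$ are determined by \eqref{eq:cauchy}.

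Choose preimages $\tilde\kappa_{il}\in\B$ of the $\kappa_{il}$, and put $\tilde\kappa_{il}=0$ for $l\ge k-a$. For $\chi\in\gl(E)$ write $\det(w-\chi)=\sum_{l=0}^nf_l(\chi)w^l$, and set
\[
\hat x_{ij}(\chi)=\sum_{l=0}^nf_l(\chi)\,\varrho_\chi(\tilde\kappa_{i,j-l}),
\qquad 0\le i<p,\ j\in\Z .
\]
Each $\hat x_{ij}$ is a $GL(E)$-equivariant polynomial map $\gl(E)\to\End V$, and it is zero for $j\ge q$. By Lemma~\ref{lem:cyclic}, the value at $\chi_f$ does not depend on the chosen preimages, and
\begin{equation}\label{eq:Xhat}
\sum_{i,j}\hat x_{ij}(\chi_f)\,z^iw^j=\sum_{i=1}^k\hat\phi_i(z)\cdot f(w)\hat\psi_i(w).
\end{equation}
Here $\hat\phi_i$ and $\hat\psi_i$ are the images of $\phi_i$ and $\psi_i$ under $\OO\to\B_f$.

\begin{lem}\label{lem:key}
\begin{itemize}
\item[(i)] $\hat x_{ij}=0$ for $j<0$.
\item[(ii)] If $\chi,\zeta\in\gl(E)$ and $\zeta$ has rank one, then $\hat x_{ij}(\chi+s\zeta)$ has degree at most $1$ in $s$.
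\end{itemize}
\end{lem}

\begin{proof}
Fix a Hermitian inner product on $E$. With the standard one on $\C^k$, it induces an inner product on $V$. Let $\chi$ be Hermitian with distinct eigenvalues $\chi_1,\dots,\chi_n$ and characteristic polynomial $f$. Then $\chi$ is conjugate to $\chi_f$, so $\varrho_\chi$ factors through $\OO$. The $\gl_k[t]$-module $\Lambda^d(\C^k\otimes E)$ is an orthogonal sum of tensor products of exterior powers of $\C^k$, evaluated at $\chi_1,\dots,\chi_n$.

The $B_{is}$ have integer coefficients, so by Theorem~\ref{thm:MTV}(i) they act by commuting Hermitian operators. Hence $V$ has an orthonormal basis of eigenvectors of $\B$, each lying in one of the tensor products. Fix such an eigenvector. It determines a point of $\operatorname{Spec}\OO$, at which we evaluate the $\phi_i$, the $\psi_i$ and $\kappa$.

Let $w_0\in\C$, and replace the $\phi_i$ by a basis of their span with distinct orders of vanishing $e_1,\dots,e_k$ at $w_0$. A Wronskian of $r$ of them vanishes to order the sum of their $e_i$ minus $\binom r2$. So the corresponding $\psi_i$ has order $k-1-e_i$ at $w_0$. An exterior power has highest weight $\nu$ with $\nu_1\le1$. By Theorem~\ref{thm:MTV}(iii), we have $e_i\le k$ if $f(w_0)=0$, and $e_i\le k-1$ otherwise. Therefore $f(w)\kappa(z,w)$ is a polynomial.

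The coefficients of this polynomial are the eigenvalues of the $\hat x_{ij}(\chi)$ on our eigenvector. Thus $\hat x_{ij}(\chi)=0$ for $j<0$. The $\chi$ considered are Zariski dense in $\gl(E)$, and (i) follows.

By \eqref{eq:cauchy}, the polynomial $f(w)\kappa(z,w)$ is a $p\times q$ matrix of rank at most $k$ with $\Theta_r=\delta_{r,k-1}f$. By Lemma~\ref{lem:hsop} and compactness, there is a constant $c$ such that the entries of any matrix of rank at most $k$ are bounded by $c$ times the largest absolute value of a coefficient of its $\Theta_r$. As $\hat x_{ij}(\chi)$ is diagonal in an orthonormal basis, its operator norm satisfies
\[
\|\hat x_{ij}(\chi)\|\le c\,\max_l|f_l(\chi)| .
\]
By continuity this holds for all Hermitian $\chi$.

Apply the bound to $\chi+s\,uu^*$, where $\chi$ is Hermitian, $u\in E$ and $s\in\mathbb R$. Each $f_l(\chi+s\,uu^*)$ has degree at most $1$ in $s$. So the polynomial $\hat x_{ij}(\chi+s\,uu^*)$ also has degree at most $1$ in $s$. The triples $(\chi,u,u^*)$ form a real form of $\gl(E)\times E\times E^*$, and are therefore Zariski dense in it. This proves (ii).
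\end{proof}

\subsection{The isomorphism}

We can now prove the main result for $GL_k$.

\begin{thm}\label{thm:gaudin}
Let $f$ be any monic polynomial of degree $n=a+b$.
\begin{itemize}
\item[(i)] The assignment $x_{ij}\mapsto\hat x_{ij}(\chi_f)$ defines an isomorphism of algebras $R_f\to\B_f$, $r\mapsto\hat r$.
\item[(ii)] The map $R_f\to V$, $r\mapsto\hat r\,v_0$, is bijective, and it takes $F_jR_f$ onto $V_0\oplus\dots\oplus V_j$ for every $j$.
\end{itemize}
\end{thm}

\begin{proof}
Write $\hat x_{ij}$ for $\hat x_{ij}(\chi_f)$. The coefficient of $z^{a+i-1}$ in \eqref{eq:Xhat} is $f\hat\psi_i$. By Lemma~\ref{lem:key}(i) and \eqref{eq:psi}, this is a polynomial with leading term $\gamma_iw^{q-i}$. So \eqref{eq:Xhat} writes the $p\times q$ matrix $(\hat x_{ij})$ as the product of a $p\times k$ and a $k\times q$ matrix over the commutative ring $\B_f$. Its $(k+1)$-minors therefore vanish. By \eqref{eq:cauchy} it also satisfies $\Theta_r=\delta_{r,k-1}f$. We obtain a homomorphism $R_f\to\B_f$.

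For $1\le i\le k$, the coefficient of $w^{q-i}$ in \eqref{eq:Xhat} is
\[
\sum_l\hat x_{l,q-i}\,z^l=\gamma_i\,\hat\phi_i(z)+\sum_{j<i}\hat x_{a+j-1,\,q-i}\;\hat\phi_j(z).
\]
By induction on $i$, the coefficients of all $\hat\phi_i$ lie in the image of $R_f$. They generate $\B_f$, so the homomorphism is surjective. By \eqref{eq:dims} and Lemma~\ref{lem:cyclic}, we have $\dim R_f=\dim V=\dim\B_f$. This proves (i) and the bijectivity in (ii).

By \eqref{eq:dims}, it remains to show that each $\hat x_{ij}$ raises the degree on $V$ by at most $1$. Write $\chi_f=\chi_++\chi_0+\chi_-$, where $\chi_+\in\Hom(E_0,E_1)$, $\chi_-\in\Hom(E_1,E_0)$, and $\chi_0$ preserves $E_0$ and $E_1$. The map $\chi_+$ sends $t^{a-1}$ to $t^a$ and kills the other basis vectors, so it has rank one.

Let $g_s\in GL(E)$ act by $1$ on $E_0$ and by $s$ on $E_1$. It acts on $V_l$ by $s^l$. If $\hat x_{ij}^{(l)}$ denotes the component of $\hat x_{ij}$ of degree $l$, then equivariance gives
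\[
\sum_ls^l\,\hat x_{ij}^{(l)}=g_s\,\hat x_{ij}(\chi_f)\,g_s^{-1}
=\hat x_{ij}\big(s\chi_++\chi_0+s^{-1}\chi_-\big).
\]
Since $\chi_0+s^{-1}\chi_-$ stays bounded, Lemma~\ref{lem:key}(ii) shows that the right side is $O(s)$ as $s\to\infty$. Hence $\hat x_{ij}^{(l)}=0$ for $l\ge2$.
\end{proof}

Take $f=t^n$, and let $x_{ij}^+=\hat x_{ij}^{(1)}$. Passing to associated graded spaces by \eqref{eq:gr}, we obtain the following.

\begin{cor}\label{cor:duality}
The operators $x^+_{ij}$ of degree one on $V$ commute with each other. The ideal of relations among them is generated by the $(k+1)$-minors and by $L$. The map
\[
\overline R\longrightarrow V,\qquad F(x_{ij})\longmapsto F(x_{ij}^+)\,v_0,
\]
is an isomorphism of graded $\overline R$-modules.
\end{cor}

\begin{example}
Let $k=1$ and $f=t^n$. Then $\hat\phi_1(z)$ is multiplication by $\prod_{i=1}^a(z-t_i)$ on $V=\Lambda^a(\C[t]/(t^n))$. The algebra $R_f$ describes the factorizations of $t^n$ into monic polynomials of degrees $a$ and $b$, so it is the cohomology ring of the Grassmannian $\operatorname{Gr}(a,n)$. Theorem~\ref{thm:gaudin}(ii) gives the classical identification of this ring with $\Lambda^a\C^n$. The space $V_j$ is spanned by the Schubert classes whose Durfee square has size $j$.
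\end{example}

\begin{rem}
For $a=b=r$, the ring $R$ is the space of bosonic color singlets of \cite{dMJY}, with $k$ colors and $r+k$ flavors. The module $V$ is their space of fermionic color singlets, with $k$ colors and $r$ flavors, and $v_0$ is its vacuum. Corollary~\ref{cor:duality} assigns a fermionic state to each secondary invariant, bijectively and preserving the number of mesons. Corollary~\ref{cor:minors} gives secondary invariants on which $U(2r)$ acts by \eqref{eq:action}. These answer the question recalled in Section~\ref{intro:history}.
\end{rem}

\end{document}
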